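\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{Explicit matrices and stably trivial $G$-smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}

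\begin{abstract}
Wang showed that many semifree actions of a cyclic group $G$ have infinitely many $G$-smoothings, all of which become isotopic after crossing with $\R$.
We reprove this by attaching handles according to the powers of one explicit matrix, of size $1\times1$ or $3\times3$.
The proof uses neither assembly maps nor negative $K$-theory.
It also removes the hypotheses of asphericity, $\pi_1$-injectivity and the Farrell--Jones conjecture.
\end{abstract}
\maketitle

\section{Introduction}
Let a finite group $G$ act smoothly on a manifold $X$.
By a \emph{$G$-smoothing} $(Y,f)$ of $X$ we mean a $G$-homeomorphism $f:Y\to X$ from a smooth $G$-manifold.
We call $(Y_0,f_0)$ and $(Y_1,f_1)$ \emph{isotopic} if $f_0$ is isotopic, through $G$-homeomorphisms, to $f_1\circ\phi$ for some $G$-diffeomorphism $\phi:Y_0\to Y_1$.
A $G$-smoothing is \emph{stably trivial} if its product with some representation $V$ is isotopic to $(X\times V,\id)$.

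Equivariant smoothing theory was developed by Lashof--Rothenberg \cite{LR}.
Schultz \cite{Schultz} and Wang \cite{WangChern} found closed $G$-manifolds with infinitely many $G$-smoothings by varying the normal bundle of the fixed set.
Later, Wang \cite[Theorem 1.1]{Wang} used Whitehead torsion to find infinitely many stably trivial ones.
His proof combines Quinn's classification of controlled $h$-cobordisms \cite{Quinn}, its comparison with Davis--L\"uck homology, two applications of the Farrell--Jones conjecture and an analysis of the involution on $K_{-1}(\Z[G])$.

We give an elementary proof of Wang's theorem, in the following stronger form.

\begin{theorem}\label{thm: main}
Let a cyclic group $G$ of odd order $m\ge5$ act smoothly and semifreely on a compact manifold $X$.
Let $M$ be a component of $X^G$ which is closed and has codimension greater than $2$.
Assume one of the following:
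\begin{enumerate}
\item $\dim M$ is odd;
\item $\dim M$ is even, $H^2(\pi_1M;\Q)\neq0$ and $m$ is not a prime power.
\end{enumerate}
Then $X$ has infinitely many pairwise non-isotopic $G$-smoothings whose products with $\R$ are isotopic to $(X\times\R,\id)$.
\end{theorem}

In \cite{Wang}, $M$ is also required to be aspherical, in which case $H^2(\pi_1M;\Q)=H^2(M;\Q)$.
It is further assumed there that $M$ is $\pi_1$-injective, that $\pi_1M$ and $\pi_1X$ satisfy the Farrell--Jones conjecture and, in the second case, that one prime factor of $m$ has odd order modulo another.

Three changes shorten the proof.
First, we take our smoothings to be the far ends of $G$-$h$-cobordisms on $X$.
Then no inertial $h$-cobordisms are needed, and stable triviality is an Alexander trick.
Second, we distinguish the smoothings near $M$, so $\pi_1X$ plays no role.
Third, we write down the required torsions and detect them by determinants.
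Apart from textbook facts on handles, $K_1$ and $K_2$, we quote only the four classical results listed in Section \ref{sec: torsion}.

\begin{remark}
The codimension hypothesis is printed as ``at least $2$'' in \cite[Theorem 1.1]{Wang}, but the proof there assumes codimension at least $3$ \cite[Definition 2.5 and Proposition 3.3]{Wang}.
We impose this only on $M$, and for $M$ it cannot be dropped.
Indeed, $X=S^1\times S^2$, with $G$ rotating $S^2$, satisfies the printed hypotheses and has only one $G$-smoothing.
To see this, note that any $G$-smoothing $f$ induces a homeomorphism of the orbit spaces, which are $3$-manifolds containing the fixed sets as tame links.
By the uniqueness of normal bundles in codimension two \cite{KS}, it is isotopic as a map of pairs to one which is a smooth isometry of normal bundles near the links.
By the uniqueness of smooth structures in dimension three \cite{Moise,Munkres}, a further isotopy, fixed near the links, makes it a diffeomorphism of their complements.
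These isotopies lift, and they carry $f$ to a $G$-diffeomorphism.
\end{remark}

\begin{remark}
We owe to \cite{Wang} the idea of looking for torsions in $\Wh(G)$ and in $H_2(M;K_{-1}(\Z[G]))$, although the latter group does not appear in our proof.
That a nontrivial smooth $G$-$h$-cobordism can be a topological product goes back to Browder--Hsiang \cite{BH}, and the general theory is due to Steinberger--West \cite{SW,Steinberger} and Quinn \cite{Quinn}.
We need only the easy direction of that theory, and we prove it by small handle moves, in the manner of \cite{CH,Quinn}.
\end{remark}

Here are two situations not covered by \cite{Wang}.
In both, $V$ is a representation with $\dim V\ge4$ on which $G$ acts freely away from the origin.

\begin{example}
The first case of Theorem \ref{thm: main} applies to the linear sphere $S(\R^{2n}\oplus V)$ for all $n\ge1$.
\end{example}

\begin{example}
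The second case applies to $M\times S^V$ when $G=\Z/15$ and $M$ is a closed orientable surface of positive genus.
Here each prime factor of $m$ has even order modulo the other.
\end{example}

\subsection{Outline}
Section \ref{sec: background} lists the results we quote and defines a ring $\B$ of infinite matrices over $M$.
Section \ref{sec: construction} turns a matrix which becomes elementary over $\B[G]$ into a stably trivial $G$-smoothing, and computes an isotopy invariant of that smoothing.
Section \ref{sec: matrices} gives the two matrices and proves Theorem \ref{thm: main}.
The determinant which detects the second matrix is constructed in the appendix.

\section{Background}\label{sec: background}

\subsection{Whitehead Torsion}\label{sec: torsion}
Let $P$ be a compact connected smooth manifold of dimension $d\ge5$, with fundamental group $\Gamma$ and orientation character $w$.
The involution $\bar\gamma=w(\gamma)\gamma^{-1}$ of $\Z[\Gamma]$ gives a conjugate transpose $A\mapsto A^*$ on matrices and an involution $\tau\mapsto\bar\tau$ on $\Wh(\Gamma)$.
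Our $h$-cobordisms on $P$ are products along $\partial P$.
We use the following results.
\begin{itemize}
\item[(T1)] For $A\in\GL_r(\Z[\Gamma])$, one can attach to $P\times I$ first $r$ trivial $2$-handles and then $r$ $3$-handles with incidence matrix $A$.
This gives an $h$-cobordism $(W;P,P')$ with $\tau(W,P)=[A]$ and $\tau(W,P')=(-1)^d\overline{[A]}$ \cite[\S\S10--11]{MilnorWh}.
\item[(T2)] There is a diffeomorphism $W\cup P'\times[1,\infty)\cong P\times[0,\infty)$ which is the identity near $P\times0$ and near $\partial P\times[0,\infty)$, and likewise with the two ends exchanged.
This is the usual consequence of the invertibility of $h$-cobordisms \cite{Stallings}.
\item[(T3)] A homeomorphism of finite complexes is a simple homotopy equivalence \cite{Chapman}.
\item[(T4)] Let $C$ be a compact subset of a topological manifold without boundary.
An isotopy of $C$ which extends to a neighborhood of $C$ is covered by a compactly supported ambient isotopy \cite[Corollary 1.2]{EK}.
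\end{itemize}

\subsection{The Steinberg Group}
We follow \cite[\S5 and \S9]{MilnorK}.
For a ring $R$, the group $\St(R)$ has generators $x_{ij}(a)$, where $i\ne j$ and $a\in R$.
They are additive in $a$ and satisfy
\[
[x_{ij}(a),x_{jl}(b)]=x_{il}(ab)\quad(i\neq l),\qquad [x_{ij}(a),x_{kl}(b)]=1\quad(j\ne k,\ i\ne l).
\]
Sending $x_{ij}(a)$ to the elementary matrix $e_{ij}(a)$ defines a map $\St(R)\to\GL(R)$.
Its image is $\E(R)$, its cokernel is $K_1(R)$ and its kernel $K_2(R)$ is central.
For a unit $u$, the word
\[
h_{ij}(u):=x_{ij}(u)\,x_{ji}(-u^{-1})\,x_{ij}(u)\,x_{ij}(-1)\,x_{ji}(1)\,x_{ij}(-1)
\]
maps to the diagonal matrix with $u$ in place $i$, $u^{-1}$ in place $j$ and $1$ elsewhere.
A non-unital ring homomorphism $\iota$ induces compatible maps on $\St$ and on $\GL$, the latter by $1+a\mapsto1+\iota(a)$.

Let $\E(R,n)$ be the normal subgroup of $\E(R)$ generated by all $e_{ij}(na)$.
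Its elements are congruent to $1$ modulo $n$.
Given a word $\omega$ in the Steinberg generators and an integer $k$, let $\omega(k)\in\E(R)$ be obtained by replacing each $x_{ij}(a)$ with $e_{ij}(ka)$.

\begin{lemma}\label{lem: words}
If $k\equiv l\pmod n$, then $\omega(k)\in\E(R,n)\,\omega(l)$.
If $k^2\equiv k\pmod n$ and $\omega=1$ in $\St(R)$, then $\omega(k)\in\E(R,n)$.
\end{lemma}
\begin{proof}
Work in $\E(R)/\E(R,n)$.
In the first case $e_{ij}(ka)=e_{ij}(la)$ in this group.
In the second case the elements $e_{ij}(ka)$ satisfy the Steinberg relations in it.
\end{proof}

\subsection{Controlled Matrices}
The rings below are concrete versions of the controlled categories of \cite{PW,ACFP}.
Let $M$ be a closed connected triangulated manifold, with the path metric in which every simplex is standard.
Fix a vertex $o$ and put $\pi:=\pi_1(M,o)$.

Assign two letters $v,v'$ to each vertex $v$.
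For a simplex $\sigma$, let $J_\sigma$ be the set of nonempty words in the letters of its vertices, and let $J:=\bigcup_\sigma J_\sigma$.
For $j\in J$, let $\mathbf n(j)$ be the vector whose $v$-th coordinate counts the letters $v$ and $v'$ in $j$.
Dividing by the length $|j|$ of the word gives the barycentric coordinates of a point $\bar j\in M$.

\begin{definition}
Let $\B$ be the set of $J\times J$ matrices whose $(i,j)$ entry is a finite integral combination of homotopy classes of paths in $M$ from $\bar i$ to $\bar j$, such that
\begin{itemize}
\item each row and each column has finitely many nonzero entries, and
\item for each $\ep>0$, all but finitely many entries involve only classes of paths of length less than $\ep$.
\end{itemize}
Concatenation of paths makes $\B$ a ring.
Let $\B_\sigma$ be the ring of integral $J_\sigma\times J_\sigma$ matrices $b$ for which $\mathbf n(i)-\mathbf n(j)$ is bounded on $\{(i,j):b_{ij}\ne0\}$.
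\end{definition}

There are finitely many words of each length, and $\|\bar i-\bar j\|_1\le2\|\mathbf n(i)-\mathbf n(j)\|_1/|i|$.
So straight segments in $\sigma$ give non-unital inclusions $\B_\sigma\subseteq\B$, which are compatible with passing to faces.
The entry at the one-letter word $o$ gives non-unital inclusions
\[
\iota:\Z[\pi]\to\B,\qquad\iota:\Z[\pi\times G]\to\B[G].
\]

\begin{definition}
A matrix $A\in\GL_r(\Z[\pi\times G])$ is \emph{absorbable} if $\iota(A)\in\E(\B[G])$.
\end{definition}

The next lemma is an Eilenberg swindle.
It shows that $\B_\sigma$ is flasque in the sense of Karoubi.

\begin{lemma}\label{lem: flasque}
If $R$ is $\B_\sigma$ or $\B_\sigma[G]$, then $\St(R)\to\GL(R)$ is an isomorphism.
\end{lemma}
\begin{proof}
Fix a vertex $v$ of $\sigma$.
The maps $j\mapsto jv'v^n$, for $n\ge0$, are injections $J_\sigma\to J_\sigma$ with disjoint images.
Let $T_n$ be the matrix with ones in the positions $(jv'v^n,j)$, so that $T_n^{\top}T_l=\delta_{nl}$.
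For $b\in R$, the matrices
\[
\psi(b):=\sum_{n\ge0}T_nbT_n^{\top},\qquad S:=\sum_{n\ge0}T_{n+1}T_n^{\top}
\]
satisfy the boundedness condition, so they lie in $R$.
The projective right module $F:=\psi(1)R$ is a bimodule, with $R$ acting on the left through $\psi$.
The map $(b,x)\mapsto T_0b+Sx$ is a bimodule isomorphism $R\oplus F\to F$, with inverse $x\mapsto(T_0^{\top}x,S^{\top}x)$.
Hence the endomorphism $F_*$ of $K_*(R)$ induced by $-\otimes_RF$ satisfies $\id+F_*=F_*$ (see \cite[V.1]{KBook}).
So $K_1(R)=K_2(R)=0$.
\end{proof}

\section{The Construction of Smoothings}\label{sec: construction}

Let $G$, $X$ and $M$ be as in Theorem \ref{thm: main}, and put $d:=\dim X$.
As $m$ is odd, the codimension of $M$ is even, and hence at least $4$.
In both cases $\dim M\ge1$.
Therefore $d\ge5$ and $d\equiv\dim M\pmod2$.

Choose a small closed invariant tubular neighborhood $D$ of $M$ and set
\[
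L:=\partial D/G,\qquad P:=(D\setminus\Int\tfrac12D)/G\cong L\times I,\qquad N:=(\Int D\setminus M)/G.
\]
The normal spheres of $M$ are simply connected.
So the projection to $M$ and the $G$-cover identify the fundamental group of each of these spaces with $\Gamma:=\pi\times G$.

For $A\in\GL_r(\Z[\Gamma])$, let $(W;P,P')$ be the $h$-cobordism of (T1).
In $X\times I$, replace the $G$-cover of $P\times I$ with the $G$-cover of $W$.
The result is a smooth $G$-cobordism $Z$ from $X$ to a smooth $G$-manifold $X_A$.

\begin{prop}\label{prop: product}
If $A$ is absorbable, then there is a $G$-homeomorphism $F:Z\to X\times I$ which is the identity on $X\times0$, on $M\times I$ and on $(X\setminus\Int D)\times I$.
\end{prop}
\begin{proof}
It suffices to construct the homeomorphism on orbit spaces.
Indeed, the free part of $Z/G$ deformation retracts to its bottom, so such a homeomorphism lifts over the free part, and the lift extends continuously over the fixed set by compactness.
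The space $Z/G$ is $X/G\times I$ with handles attached along $N=N\times1$.
We will add infinitely many cancelling pairs and then follow the proof of the $s$-cobordism theorem.

Call a family of compact sets in the free part \emph{null} if, for each $\ep>0$, all but finitely many of them lie in $\ep$-balls centered on $M\times1$.
A null family is locally finite in the free part.
It stays null if its members are slightly thickened, or if each is enlarged by the members of a second null family which meet it.
Homeomorphisms supported on disjoint members of a null family combine to a homeomorphism which fixes $M\times I$.
When handles are attached along a null family, we topologize the union so that the handles also form a null family.
Consequently, infinitely many handle moves can be made at once without changing the homeomorphism type, provided that they take place in a null family of disjoint sets.
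We will make finitely many rounds of such moves, all away from the sets on which $F$ is prescribed.
Attaching regions are shrunk whenever necessary.

Each point of $M$ has arbitrarily small neighborhoods in $X/G$ which meet $N$ in the product of a lens space and a cell.
The fundamental group of this intersection maps isomorphically to the factor $G$ of $\Gamma$.
We call these the \emph{standard neighborhoods}.

\emph{Step 1: Births.}
After stabilizing $A$, we may assume that $\iota(A)$ is a product of elementary matrices in $\GL_r(\B[G])$.
Label the given $2$-handles and $3$-handles by $(o,1),\dots,(o,r)$, and let each $y_{(o,s)}\in\Int D\setminus M$ be the base point, chosen over $o$.
For every other $\alpha=(j,s)\in J\times\{1,\dots,r\}$, choose $y_\alpha\in\Int\frac12D\setminus M$ over $\bar j$, in such a way that these points lie in distinct orbits and approach $M$.
Surround their images in $N$ by a null family of disjoint balls, and introduce in each ball a cancelling pair of handles of indices $2$ and $3$, labelled $\alpha$.
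The handles labelled $\alpha$ are based at the image of $y_\alpha$, using a null family of base paths.

A path in $N$ between the images of $y_\alpha$ and $y_\beta$ lifts to a path from $y_\alpha$ to some $gy_\beta$.
Its homotopy class is determined by $g$ and the class of its projection to $M$.
In this way the incidence matrix of the handles is a matrix over $\B[G]$, and at present it equals $\iota(A)$.
The standard neighborhoods show that the terms in the entries of any matrix over $\B[G]$ are represented by a null family of paths in $N$.

Let $N'$ be the level above the $2$-handles.
It contains the attaching $2$-spheres $\Sigma_\alpha$ of the $3$-handles and the belt $(d-2)$-spheres $S_\alpha$ of the $2$-handles.
The complement of the belt spheres in $N'$ is identified with the complement of the attaching circles in $N$.
These circles are trivial and $d\ge5$.
So this complement, $N$ and $N'$ all have fundamental group $\Gamma$, and paths and disks in $N$ can be perturbed into the complement.

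\emph{Step 2: Slides.}
We show how to multiply the incidence matrix on the left by $e_{st}(b)$, where $b\in\B[G]$.
Write each entry $b_{ij}$ as a finite sum of terms $\pm\gamma$.
For each term, take a separate parallel copy of the core of the $3$-handle $(j,t)$, lying in the boundary of that handle.
Join $\Sigma_{(i,s)}$ to it by an arc in $N'$ which represents $\gamma$.
By general position and Step 1, we can arrange that the arcs meet the attaching spheres only where they start, and that the sets (arc)\,$\cup$\,(copy of the core) are disjoint and form a null family.
Push $\Sigma_{(i,s)}$ along the arc and across the copy of the core, with the orientation dictated by the sign.
This slide adds $\pm\gamma$ times row $(j,t)$ to row $(i,s)$.
As $s\ne t$, the handles being slid over do not move, so all these slides form one round.
After finitely many rounds the incidence matrix is the identity.

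\emph{Step 3: Whitney moves.}
Each $\Sigma_\alpha$ meets the belt spheres transversely in finitely many points.
Apart from one point of each $\Sigma_\alpha\cap S_\alpha$, the points of $\Sigma_\alpha\cap S_\beta$ now fall into pairs with opposite signs and the same path class.
Choose disjoint Whitney circles for all pairs, avoiding the other intersection points.
This is possible since finitely many disjoint arcs do not separate a $2$-sphere.
When pushed off the belt spheres, the circles form a null family of loops which are contractible in $N$.
Such a loop contracts in the intersection of $N$ with any standard neighborhood containing it, so the loops bound a null family of disks.
Since $d\ge5$, general position makes the resulting Whitney disks embedded and disjoint, with interiors missing all $\Sigma_\alpha$ and $S_\beta$.
One round of Whitney moves \cite[Theorem 6.6]{MilnorH}, supported near these disks, removes all the pairs.

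\emph{Step 4: Cancellation.}
Now $\Sigma_\alpha$ meets $S_\alpha$ in one point and misses the other belt spheres.
One round of isotopies pushing radially away from the belt spheres makes the $3$-handle $\alpha$ run once over the $2$-handle $\alpha$, in the standard way, and miss the other $2$-handles.
The union of the two handles labelled $\alpha$ is then a ball attached to $N\times1$ along a face \cite[Chapter 6]{RS}.
These balls are disjoint and form a null family.
Absorbing each into a thin collar of its face leaves $X/G\times I$.
\end{proof}

For absorbable $A$, we choose such an $F$ and let $f_A:X_A\to X$ be its restriction to the top.
This is the $G$-smoothing associated to $A$.

\begin{prop}\label{prop: stable}
The $G$-smoothing $(X_A\times\R,f_A\times\id)$ is isotopic to $(X\times\R,\id)$.
\end{prop}
\begin{proof}
Let $Y$ be a $G$-manifold.
A $G$-homeomorphism of $Y\times\R$ which is the identity over a half-line is $G$-isotopic to the identity: conjugate it by translations which carry its support off to infinity.

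Put $Z^+:=X\times(-\infty,0]\cup Z\cup X_A\times[1,\infty)$.
Extend $F$ to $Z^+\to X\times\R$ by the identity on the left and by $f_A\times\id$ on the right.
By (T2) there are $G$-diffeomorphisms $u:X\times\R\to Z^+$ and $v:X_A\times\R\to Z^+$, where $u$ is the identity on the left and $v$ is the identity on the right.
The first paragraph applies to $Fu$ and to $(f_A\times\id)^{-1}Fv$.
It gives $G$-isotopies
\[
f_A\times\id\simeq Fv=(Fu)(u^{-1}v)\simeq u^{-1}v,
\]
and $u^{-1}v$ is a $G$-diffeomorphism.
\end{proof}

\subsection{Distinguishing the Smoothings}

\begin{prop}\label{prop: invariant}
The isotopy class of $(X_A,f_A)$ determines the element
\[
\theta(A):=[A]-(-1)^d\overline{[A]}\in\Wh(\Gamma).
\]
\end{prop}
\begin{proof}
For any $G$-smoothing $(Y,f)$, choose a closed invariant tubular neighborhood $D'$ of $f^{-1}(M)$ with $f(D')\subseteq\Int D$, and let
\[
C(Y,f):=(D\setminus f(\Int D'))/G.
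\]
We claim that, up to homeomorphism rel $L$, this space depends only on the isotopy class of $(Y,f)$.
Any two choices of $D'$ contain a third whose complement in each is an equivariant collar, so the choice of $D'$ does not matter.
Neither does composing $f$ with a $G$-diffeomorphism.
Given an isotopy $f_t$, choose $D'$ so thin that $f_t(D')\subseteq\Int D$ for all $t$.
By (T4), the isotopy $f_t(\partial D')/G$ is covered by a compactly supported isotopy of $N$.
This carries $C(Y,f_0)$ to $C(Y,f_1)$, proving the claim.

For $(X_A,f_A)$ we may take $D'=\frac12D$, and then $C(X_A,f_A)\cong P'$ rel $L$.
By (T3), the isotopy class therefore determines $\tau(P',L)$.
Computing $\tau(W,L)$ through $P$ and through $P'$ gives
\[
\tau(W,P)+\tau(P,L)=\tau(W,P')+\tau(P',L).
\]
Since $\tau(P,L)=0$, it follows from (T1) that $\tau(P',L)=\theta(A)$.
\end{proof}

\section{Two Absorbable Matrices}\label{sec: matrices}

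It remains to find an absorbable matrix $A$ for which $\theta(A)$ has infinite order.
Let $\nu\in\Z[G]$ be the sum of the elements of $G$, and let $\varphi$ be Euler's function.

\subsection{The Odd Dimensional Case}
Let $g$ generate $G$.
We use Bass's unit \cite{Bass}
\[
u:=(1+g)^{\varphi(m)}-\frac{2^{\varphi(m)}-1}{m}\,\nu\in\Z[G].
\]

\begin{prop}\label{prop: odd}
The element $u$ is an absorbable unit, and $[u]+\overline{[u]}$ has infinite order in $\Wh(\Gamma)$.
\end{prop}
\begin{proof}
We have $u\equiv1$ modulo $g-1$.
Also, $u$ is invertible modulo $\nu$, because $(1+g)(1+g^2+\dots+g^{m-1})=1+\nu$.
Since $(g-1)\nu=0$, every maximal ideal contains $g-1$ or $\nu$, so $u$ is a unit.
It is absorbable by Lemma \ref{lem: flasque}, since $\iota(u)$ comes from $\GL_1(\B_o[G])$.

Let $\chi$ be the character of $\Gamma$ which is trivial on $\pi$ and sends $g$ to $e^{2\pi i/m}$.
The homomorphism $\log|\det\chi(-)|:\Wh(\Gamma)\to\R$ sends both $[u]$ and $\overline{[u]}$ to $\varphi(m)\log|1+\chi(g)|$.
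This is positive because $m\ge5$.
\end{proof}

\subsection{The Even Dimensional Case}\label{sec: even}
Assume the second hypothesis of Theorem \ref{thm: main}.
The group $H_2(\pi;\Z)$ is finitely generated and has positive rank.
So some class in $H^2(\pi;\Z)$ is nonzero on some closed oriented surface mapping to $B\pi$.
The class defines a central extension $\hat\pi$ of $\pi$ by an infinite cyclic group $\langle z\rangle$.
The standard generators of the surface group give elements $a_i,b_i\in\pi$, with lifts $\hat a_i,\hat b_i\in\hat\pi$, such that
\begin{equation}\label{eq: surface}
\prod_i[a_i,b_i]=1,\qquad\prod_i[\hat a_i,\hat b_i]=z^c,\qquad c\neq0.
\end{equation}
Consider the following Steinberg word over $\Z[\pi]$:
\[
\omega:=\prod_i[h_{12}(a_i),h_{13}(b_i)].
\]
It satisfies $\omega(0)=1$ and $\omega(1)=\diag(\prod_i[a_i,b_i],1,1)=1$.

Write $m=m_1m_2$ with $m_1,m_2>1$ coprime.
Choose an integer $k$ with $k\equiv1\pmod{m_1}$ and $k\equiv0\pmod{m_2}$.
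By Lemma \ref{lem: words}, $\omega(k)\equiv1$ modulo both $m_1$ and $m_2$, and hence modulo $m$.

If $R$ is a ring without additive torsion, define
\[
\Theta(1+mB):=1+\nu B.
\]
Since $\nu^2=m\nu$, this is a homomorphism from the kernel of $\GL(R)\to\GL(R/m)$ to $\GL(R[G])$.
It commutes with conjugation by $\GL(R)$ and sends $e_{ij}(ma)$ to $e_{ij}(\nu a)$.
So it maps $\E(R,m)$ into $\E(R[G])$.
Our matrix is
\[
A:=\Theta(\omega(k))\in\GL_3(\Z[\Gamma]).
\]

\begin{remark}
This formula is modelled on Milnor's Mayer--Vietoris boundary map \cite[\S6]{MilnorK}, for the square expressing $\Z[G]$ as the pullback of $\Z$ and $\Z[G]/\nu$ over $\Z/m$.
\end{remark}

\begin{prop}\label{prop: even}
The matrix $A$ is absorbable, and $[A]-\overline{[A]}$ has infinite order in $\Wh(\Gamma)$.
\end{prop}
\begin{proof}
The second claim follows from Proposition \ref{prop: determinant}, since the homomorphism there takes values in a rational vector space.
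For the first, it suffices to show that $\iota(\omega)=1$ in $\St(\B)$.
Indeed, $k^2\equiv k\pmod m$, so Lemma \ref{lem: words} then gives $\iota(\omega(k))\in\E(\B,m)$, and we apply $\Theta$.

We begin by lifting $\iota:\pi\to\GL_1(\B)$ to a homomorphism $\rho:\pi\to\St(\B)$.
For an oriented edge $uv$ of $M$, let $s_{uv}\in\GL_1(\B_{uv})$ be the matrix of the permutation
\[
\cdots\mapsto uuu\mapsto uu\mapsto u\mapsto v\mapsto vv\mapsto vvv\mapsto\cdots
\]
which fixes all other words.
Here a step $i\mapsto j$ is recorded in position $(i,j)$.
Then $s_{uv}s_{vu}=1$, and $s_{uv}s_{vw}=s_{uw}$ in $\GL_1(\B_{uvw})$ for each triangle $uvw$.
By Lemma \ref{lem: flasque}, each $s_{uv}$ has a unique lift to $\St(\B_{uv})$, and the lifts satisfy the same relations in $\St(\B_{uv})$ and $\St(\B_{uvw})$.
Multiplying their images in $\St(\B)$ along edge loops at $o$ therefore defines a homomorphism $\rho:\pi\to\St(\B)$.
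The product of the $s_{uv}$ along a loop $\gamma$ carries the word $o$ once around $\gamma$, and it returns every other word to itself along a constant path.
So this product is $\iota(\gamma)$, and $\rho$ lifts $\iota$.

For $n=1,2,3$, let $\rho_n$ be obtained from $\rho$ by renaming each Steinberg index $i$ as $3(i-1)+n$.
Then $\rho_n(\gamma)$ lifts the diagonal matrix with $\iota(\gamma)$ in place $n$.
The images of $\rho_1,\rho_2,\rho_3$ commute with one another, since they involve disjoint sets of indices.
As $K_2(\B)$ is central, a commutator in $\St(\B)$ depends only on the images of its two arguments in $\GL(\B)$.
So for $a,b\in\pi$,
\[
\iota[h_{12}(a),h_{13}(b)]=[\rho_1(a)\rho_2(a)^{-1},\rho_1(b)\rho_3(b)^{-1}]=\rho_1([a,b]).
\]
Hence $\iota(\omega)=\rho_1(\prod_i[a_i,b_i])=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Proposition \ref{prop: odd} in the first case, and Proposition \ref{prop: even} in the second, give an absorbable matrix $A$ such that $\theta(A)$ has infinite order.
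The powers $A^n$ are absorbable and $\theta(A^n)=n\theta(A)$.
The $G$-smoothings $(X_{A^n},f_{A^n})$ are thus pairwise non-isotopic by Proposition \ref{prop: invariant}.
Their products with $\R$ are isotopic to $(X\times\R,\id)$ by Proposition \ref{prop: stable}.
\end{proof}

\appendix
\section{A Determinant on $\Wh(\pi\times G)$}

\subsection{Traces of Logarithms}
The trace of a $p$-adic logarithm is a familiar substitute for a determinant; see \cite[\S4]{Deninger}.
Evaluating a trace of a logarithm on a surface relation is an idea used, over the complex numbers, by Kazhdan \cite{Kazhdan}.

Let $R$ be a ring and let $t:R\to\Z$ be a \emph{trace}, that is, an additive map with $t(ab)=t(ba)$.
Extend $t$ to square matrices by summing over the diagonal.
Let $p$ be a prime and let $\mathfrak a$ be an ideal which contains $p$ and has a power contained in $pR$.
For $C\in\GL(R)$ with $C\equiv1$ modulo $\mathfrak a$, the series
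\[
\Log^t_p(C):=-\sum_{n\ge1}\frac{t((1-C)^n)}{n}
\]
converges in $\Q_p$.

\begin{lemma}\label{lem: log}
The function $\Log_p^t$ is a homomorphism.
It is invariant under conjugation by $\GL(R)$ and vanishes on $\E(R,p)$.
\end{lemma}
\begin{proof}
Let $a$ and $b$ be matrices over $\mathfrak a$ and let $s$ be a variable.
For $C(s)$ equal to $1-sa$, $1-sb$ or their product, the series above converges coefficientwise, uniformly over all powers of $s$, to a power series over $\Q_p$ without constant term.
Its value at $s=1$ is $\Log_p^t(C(1))$.
Its formal derivative is $t(C(s)^{-1}C'(s))$, which takes products to sums.
This proves the first claim.
Conjugation invariance holds term by term, and $\Log_p^t(e_{ij}(px))=0$ for $x\in R$.
\end{proof}

\subsection{Comparing Two Primes}
We keep the notation of Section \ref{sec: even}.
Choose primes $p\mid m_1$ and $q\mid m_2$, and embed $\Q$ diagonally in $\Q_p\oplus\Q_q$.

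\begin{prop}\label{prop: determinant}
There is a homomorphism $\ell:\Wh(\Gamma)\to(\Q_p\oplus\Q_q)/\Q$ such that $\ell(\bar\tau)=-\ell(\tau)$ for all $\tau$ and $\ell([A])\ne0$.
\end{prop}
\begin{proof}
Put $R_0:=\Z[\hat\pi]/(z-1)^2$ and $R:=R_0[G]$.
Define $t(z^ng):=n$ when $g$ is a generator of $G$, and let $t$ vanish on all other elements of $\hat\pi\times G$.
This function is supported on central elements and is linear in $n$, so it defines a trace $t:R\to\Z$.

Let $G_p$ be the Sylow $p$-subgroup of $G$.
Let $\mathfrak a_p\subseteq R$ be the ideal generated by $p$, $z-1$ and the elements $g-1$ with $g\in G_p$.
These generators are central and nilpotent modulo $p$, so a power of $\mathfrak a_p$ lies in $pR$.
Let $\phi_p$ be the endomorphism of $R$ induced by projecting $G$ onto the complement of $G_p$.
Then $\phi_p\equiv\id$ modulo $\mathfrak a_p$, and $t\circ\phi_p=0$.
By Lemma \ref{lem: log},
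\[
\ell_p(C):=\Log_p^t\big(C\,\phi_p(C)^{-1}\big)
\]
defines a homomorphism on all of $\GL(R)$, which agrees with $\Log_p^t$ when $C\equiv1$ modulo $\mathfrak a_p$.
Define $\ell_q$ in the same way.

The kernel of $R\to\Z[\Gamma]$ is the square-zero ideal $(z-1)$, so $\GL(R)\to\GL(\Z[\Gamma])$ is onto.
On an element $1+B$ of the kernel, $\ell_p$ and $\ell_q$ both take the integer value $t(B)$.
Hence $(\ell_p,\ell_q)$ descends to a homomorphism
\[
\ell:K_1(\Z[\Gamma])\to(\Q_p\oplus\Q_q)/\Q.
\]
It vanishes on $\pm\pi$ because $\phi_p$ and $\phi_q$ fix $\pm\hat\pi$.
It vanishes on $G$ because the target is torsion free.
So it is defined on $\Wh(\Gamma)$.

Pulling back the orientation character gives an involution on $R$, which preserves $\mathfrak a_p$ and commutes with $\phi_p$.
This character is trivial on $z$ and, as $m$ is odd, on $G$.
So $t(\bar x)=-t(x)$, and
\[
\ell_p(C^*)=\Log_p^t\big((\phi_p(C)^{-1}C)^*\big)=-\Log_p^t\big(\phi_p(C)^{-1}C\big)=-\ell_p(C).
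\]
The same holds for $q$, and thus $\ell(\bar\tau)=-\ell(\tau)$.

Finally, we evaluate $\ell$ on $A$.
Let $\hat\omega$ be the word over $R_0$ obtained from $\omega$ by using $\hat a_i,\hat b_i$ in place of $a_i,b_i$.
By \eqref{eq: surface}, $\Delta:=\hat\omega(1)=\diag(z^c,1,1)$, and $\Delta^n=1+n(\Delta-1)$ for all $n\in\Z$.
The matrix $U:=\hat\omega(k)\Delta^{-k}$ lifts $\omega(k)$, and Lemma \ref{lem: words} gives
\begin{equation}\label{eq: cosets}
U\in\E(R_0,m_1)\,\Delta^{1-k},\qquad U\in\E(R_0,m_2)\,\Delta^{-k}.
\end{equation}
In particular $U\equiv1$ modulo $m$, and $\Theta(U)\in\GL_3(R)$ is a lift of $A$.

Since $\phi_p(\nu)$ is divisible by $p$, we have $\nu\in\mathfrak a_p$, so $\ell_p(\Theta(U))=\Log_p^t(\Theta(U))$.
Moreover, $m(1-\Theta(U))^n=\nu(1-U)^n$ for $n\ge1$.
Let $t_0$ be the trace $x\mapsto t(\nu x)$ on $R_0$, and note that $t_0(\Delta-1)=c\,\varphi(m)$.
By \eqref{eq: cosets} and Lemma \ref{lem: log},
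\[
m\,\ell_p(\Theta(U))=\Log_p^{t_0}(U)=\Log_p^{t_0}(\Delta^{1-k})=(1-k)\,c\,\varphi(m).
\]
In the same way, $m\,\ell_q(\Theta(U))=-k\,c\,\varphi(m)$.
These two integers differ, so $\ell([A])\ne0$.
\end{proof}

\begin{remark}
The condition on the orders of primes in \cite[Proposition 4.6]{Wang} is the one obtained in the appendix of that paper for duality on $K_{-1}(\Z[G])\otimes\Q$ to have a $-1$-eigenspace.
Our matrix is built from an idempotent of $\Z/m$, which duality fixes.
The direct computation of the sign above shows that this is what even dimensions require, and so no such condition arises.
\end{remark}

\end{document}
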